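# Sharp Coulomb–Sobolev inequalities under arbitrary orthogonal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed subgroup $G\subset O(d)$, every order $s>0$ and all $1\le p,q<\infty$, we determine exactly which Coulomb–Sobolev interpolation inequalities hold for $G$-invariant functions, in Lebesgue and in Lorentz spaces. We also determine when the Lebesgue embeddings are compact. The answers depend on $G$ only through the least dimension of a nonzero orbit. This extends the radial theorem of Mallick and Nguyen and gives the optimal substitute at the endpoint where their inequality fails. It also settles the questions of Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen on non-radial symmetries and on borderline radial compactness.

## 1. Introduction

Throughout, $d\ge1$, $s>0$, $1\le p,q<\infty$ and $0<\alpha<d$. For real functions on $\mathbb R^d$ put
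$$Q(u,v)=\iint\frac{|u(x)|^q|v(y)|^q}{|x-y|^{d-\alpha}}\,dx\,dy,\qquad Q(u)=Q(u,u),$$
and
$$S(u)=\begin{cases}\displaystyle\int|\nabla^su|^p, & s\in\mathbb N,\\[2mm] \displaystyle\iint\frac{|\nabla^mu(x)-\nabla^mu(y)|^p}{|x-y|^{d+\sigma p}}\,dx\,dy, & s=m+\sigma,\ m\in\mathbb N_0,\ 0<\sigma<1.\end{cases}$$
If $p=1$ and $s\in\mathbb N$, we allow $\nabla^su$ to be a finite measure. Let $1<\gamma<\infty$ and $\beta_1,\beta_2>0$ satisfy the scaling relations
$$p\beta_1+2q\beta_2=1,\qquad (d-sp)\beta_1+(d+\alpha)\beta_2=d/\gamma. \tag{1}$$
We study the inequality
$$\|u\|_{\gamma,r}\le C\,S(u)^{\beta_1}Q(u)^{\beta_2}, \tag{2}$$
where
$$\|u\|_{\gamma,r}=\big\|\lambda\,|\{|u|>\lambda\}|^{1/\gamma}\big\|_{L^r(d\lambda/\lambda)},\qquad 0<r\le\infty,$$
is the Lorentz quasi-norm. The case $r=\gamma$ is the $L^\gamma$ inequality, and (2) becomes stronger as $r$ decreases. Set
$$\mathcal D=p(d+\alpha)-2q(d-sp),\qquad \gamma_0=\frac{p(\alpha+2qs)}{\alpha+sp}>1.$$

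### Known results

The following results all concern $r=\gamma$.

*No symmetry.* The inequality holds if and only if $\gamma(\beta_1+\beta_2)\ge1$. Following Lions [8] and the papers [2, 11], this was proved for $p=2$, $s>0$ by Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen [1], and for all $p$ and $s\le1$ by Mallick and Nguyen [9].

*Radial functions.* Let $d\ge2$ and $\mathcal D\ne0$. For $\alpha\le1$ the range is unchanged. For $\alpha>1$ the inequality holds if and only if
$$\gamma\Big(\beta_1+\frac{d+\alpha-2}{d-1}\beta_2\Big)\ge1,$$
with equality allowed only when $q(1-sp)=p$. Following Ruiz [12] and the papers [3, 11], this was proved for $p=2$, $s>0$ in [1], and for all $p$ and $0<s\le1$ by Mallick and Nguyen [10].

*Compactness.* For $p=2$ the radial embedding is compact in the interior of its range [1, 11].

Two questions were left open.

1. Is the radial embedding compact when $\alpha=1$ and $\gamma=\gamma_0$? See [11, §1.5.4] and [1, §1.5.2].
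2. What happens for other symmetries? It is conjectured in [1, §1.5.3] that the threshold $\alpha=1$ is replaced by the number of variables on which the functions depend, for example by $2$ for axisymmetric functions on $\mathbb R^3$.

### New results

Let $G\subset O(d)$ be a closed subgroup. Let $\mathcal E_G$ be the space of $G$-invariant $u\in L^1_{\rm loc}$ with $S(u)+Q(u)<\infty$. Define
$$k=\min_{x\ne0}\dim(Gx),\qquad n=d-k,$$
$$\kappa=\begin{cases}1,&\alpha\le n,\\ 1+(\alpha-n)/k,&\alpha>n,\end{cases}\qquad\qquad \Theta=\gamma(\beta_1+\kappa\beta_2).$$
Call the parameters **resonant** if either $\alpha=n$, or $\alpha>n$ and $q(n-sp)=np$.

**Theorem 1.** *Inequality (2) holds on $\mathcal E_G$ if and only if $\Theta\ge1$ and $r$ satisfies the following condition.*

| Case | Condition on $r$ |
|---|---|
| (i) $\mathcal D\ne0$, $\Theta>1$ | none |
| (ii) $\mathcal D\ne0$, $\Theta=1$, resonant | $1/r<\beta_1+2\beta_2$ |
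| (iii) all other cases with $\Theta\ge1$ | $1/r\le\beta_1+\beta_2$ |

*When (2) fails, it already fails for $G$-invariant functions in $C_c^\infty$.*

**Corollary 2.** *The $L^\gamma$ inequality holds on $\mathcal E_G$ if and only if one of the following holds:*

* *(a) $\gamma(\beta_1+\beta_2)\ge1$;*
* *(b) $\mathcal D\ne0$, $\alpha>n$, and either $\Theta>1$, or $\Theta=1$ and $q(n-sp)=np$.*

**Theorem 3.** *The set $\mathcal B=\{u\in\mathcal E_G:S(u)\le1,\ Q(u)\le1\}$ is a relatively compact subset of $L^\gamma$ if and only if $k\ge1$, $\mathcal D\ne0$, and either $\Theta>1$, or $\Theta=1$ and $\alpha=n$. In these cases the best constant in the $L^\gamma$ inequality on $\mathcal E_G$ is attained.*

*If $\mathcal D\neq0$, $\Theta=1$ and $\alpha=n$, then $\gamma=\gamma_0$ and*
$$\sup_{u\in\mathcal B}\int|u|^\gamma\big(1+\big|\log|u|\big|\big)^{\gamma\beta_2}<\infty. \tag{3}$$
*The exponent $\gamma\beta_2=sp/(\alpha+sp)$ cannot be increased.*

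For $G=O(d)$ we have $n=1$, and the case $s\le1$, $\mathcal D\ne0$ of Corollary 2 recovers the three main theorems of [10]. To my knowledge, the following consequences are new.

* **The full radial range.** The theorem of [10] holds for all $s>0$ and all $p\geq1$. In the excluded case $\mathcal D=0$, no symmetry enlarges the Lebesgue range.

* **Sharp endpoint inequalities.** These are new even in the classical case $d=3$, $s=1$, $p=q=\alpha=2$. There the radial $L^{18/7}$ inequality is false, but radial functions satisfy
$$\|u\|_{18/7,\,r}\le C\|\nabla u\|_2^{1/9}Q(u)^{2/9}\quad\text{exactly when } r\ge18/5.$$

* **Question 1.** The answer is yes whenever $\mathcal D\ne0$. This includes the radial embedding into $L^3(\mathbb R^2)$ for $s=\frac12$, $p=q=2$, $\alpha=1$, singled out in [1].

* **Question 2.** The threshold is $\alpha=n$, the *largest* codimension of a nonzero orbit. The conjectured value is the smallest codimension, so the conjecture is correct exactly when all nonzero orbits have the same dimension. Axial symmetry in $\mathbb R^3$ gives no improvement for any $\alpha$. For $O(d_1)\times O(d_2)$ the threshold is $\max(d_1,d_2)+1$.

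### Method

We do not use the weighted inequalities on which [1, 10] rely. We estimate the dyadic level sets of $u$ directly. It suffices to treat certain *dominant* levels, and symmetry confines half of each dominant level set to a ball of controlled radius.

Several ingredients have precedents. Lemma 4 is a variant of the maximal functions of [4]. Its $L^1$ case uses level intervals of a derivative, as does [7]. Estimate (11) uses Hedberg's method [6]. The least orbit dimension governs Sobolev embeddings in the work of Hebey and Vaugon [5]. Our test functions develop the sums of thin shells in [1, 10, 11].

Implicit constants depend only on $G$ and the exponents. We write $\langle f\rangle_{x,\rho}$ for the average of $f$ over $B(x,\rho)$.

## 2. Preliminaries

### Elementary facts

The definition of $Q$ gives
$$\int_{B(x,\rho)}|u|^q\le(2\rho)^{(d-\alpha)/2}Q(u)^{1/2}. \tag{4}$$

For $p=2$, our space contains the Fourier-defined space of [1]. Indeed, smoothly removing the frequencies below $\varepsilon$ gives $H^s$ functions, which converge to $u$ in $L^1_{\rm loc}$ by (4). Plancherel's theorem and lower semicontinuity then give $S(u)\lesssim\|u\|_{\dot H^s}^2$.

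Suppose $\mathcal D\ne0$ and $S_0,Q_0>0$. The *normalization of $u$ by $(S_0,Q_0)$* is $\tilde u=\mu\,u(\cdot/R)$, where
$$\mu^{\mathcal D}=Q_0^{d-sp}S_0^{-(d+\alpha)},\qquad R^{\mathcal D}=S_0^{2q}Q_0^{-p}. \tag{5}$$
It satisfies
$$S(\tilde u)=S(u)/S_0,\qquad Q(\tilde u)=Q(u)/Q_0,\qquad \mu R^{d/\gamma}=S_0^{-\beta_1}Q_0^{-\beta_2}.$$
Thus, for $\mathcal D\ne0$, inequality (2) is equivalent to the boundedness of $\mathcal B$ in $L^{\gamma,r}$.

If $\alpha\ge n$, then $\kappa=2-(d-\alpha)/k$ and $d+\alpha-k\kappa=2n$. If moreover $\Theta=1$ and $q(n-sp)=np$, then
$$\gamma=q>p,\qquad \frac{ksp}{n}\beta_1=(d-\alpha)\beta_2. \tag{6}$$
To see this, subtract $k/\gamma=k\beta_1+k\kappa\beta_2$ from the second relation in (1). This gives $n/\gamma=(n-sp)\beta_1+2n\beta_2=n/q$. Subtracting $d/n$ times this identity from the same relation gives the second claim.

### A pointwise inequality

**Lemma 4.** *There is $K=K(d,s)\geq 1$ such that, whenever $u\in L^1_{\rm loc}$ and $S(u)<\infty$, the function*
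$$h(x)=\sup_{\rho>0}\rho^{-s}\big(|u(x)|-K\langle|u|\rangle_{x,\rho}\big)_+$$
*satisfies $\int h^p\lesssim S(u)$.*

*Proof.* Mollification does not increase $S$, and $h_u\le\liminf h_{u_\varepsilon}$ almost everywhere. By Fatou's lemma we may assume that $u$ is smooth.

**The cases $s\notin\mathbb N$ or $p>1$.** Let $m=\lceil s\rceil-1$. Choose $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi P=P(0)$ for all polynomials $P$ of degree at most $m$. If $P_x$ is the Taylor polynomial of $u$ at $x$ of degree $m$, then
$$|u(x)|\le C\langle|u|\rangle_{x,\rho}+C\langle|u-P_x|\rangle_{x,\rho}.$$
Take $K\ge C$. For integer $s$, Taylor's formula bounds the last term by $C\rho^s$ times the Hardy–Littlewood maximal function of $|\nabla^su|$ at $x$. This suffices when $p>1$. For $s=m+\sigma$, Taylor's formula and Hölder's inequality bound it by
$$C\rho^m\sup_{t\le\rho}\big\langle|\nabla^mu-\nabla^mu(x)|\big\rangle_{x,t}\lesssim\rho^s\Big(\int\frac{|\nabla^mu(y)-\nabla^mu(x)|^p}{|x-y|^{d+\sigma p}}dy\Big)^{1/p},$$
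which again suffices.

**The case $p=1$, $s\in\mathbb N$.** For $w\in C^\infty(\mathbb R)$ put
$$A_\rho(x)=\frac1\rho\int_{\rho/4<|t|<\rho}|w(x+t)|\,dt,\qquad Hw(x)=\sup_{\rho>0}\rho^{-s}\big(|w(x)|-K_1A_\rho(x)\big)_+.$$
It is enough to show that $\|Hw\|_1\lesssim\|w^{(s)}\|_1$ for some $K_1=K_1(s)$. Indeed, take $K=C_dK_1$. By polar coordinates and convexity, $h(x)$ is at most the average over $e\in\mathbb S^{d-1}$ of $H[t\mapsto u(x+te)](0)$. Fubini's theorem then gives the lemma.

Call $(j,J)$ a *bump* of a continuous function $g$ if $j\in\mathbb Z$, the interval $J$ is a bounded component of $\{|g|>2^j\}$, and $\sup_J|g|>2^{j+1}$. Fix $x,\rho$ with $|w(x)|>K_1A_\rho(x)$.

*Let $s=1$* and $K_1=6$. On each side of $x$, within distance $\rho$, there is a point where $|w|\le|w(x)|/4$. Choose $j$ with $2^{j+1}<|w(x)|\le2^{j+2}$. Then $x$ lies in a bump $(j,J)$ of $w$ with $|J|\le2\rho$. Hence $Hw\le8\sum_{(j,J)}2^j|J|^{-1}\mathbf 1_J$, and
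$$\|Hw\|_1\le8\sum_{(j,J)}2^j\le8\sum_{(j,J)}\int_{J\cap\{2^j<|w|<2^{j+1}\}}|w'|\le8\|w'\|_1.$$

*Let $s\ge2$.* Put $g=w^{(s-2)}$ and $T=\max_{|y-x|\le\rho/2}|g(y)|$. Then
$$|w(x)|\le CA_\rho(x)+C\rho^{s-2}T.$$
This is trivial for $s=2$. For $s\ge3$ it follows from Taylor's formula, using a kernel supported in $(1/4,1/2)$ that reproduces $P(0)$ for $\deg P\le s-3$.

Next, test $g$ against rescaled smooth probability densities on the two intervals $x\pm(\rho/2,\rho)$, and integrate by parts. This gives points $y_\pm$ in these intervals with $|g(y_\pm)|\le C\rho^{2-s}A_\rho(x)$. For large $K_1$ we conclude that
$$|w(x)|\lesssim\rho^{s-2}T,\qquad |g(y_\pm)|\le T/4.$$
Choose $j$ with $2^{j+1}<T\le2^{j+2}$. Then $g$ has a bump $(j,J)$ with $J\subset(x-\rho,x+\rho)$, and
$$\rho^{-s}|w(x)|\lesssim2^j\big(|J|+\operatorname{dist}(x,J)\big)^{-2}.$$
Integrating, we get $\|Hw\|_1\lesssim\sum2^j/|J|$, the sum being over all bumps of $g$.

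On a bump, $g'$ vanishes somewhere and $|g'|\ge2^j/|J|$ somewhere. Hence $2^j/|J|\le\int_J|g''|$. In a finite family of bumps, call a member *terminal* if it contains no member of higher level. Terminal members are pairwise disjoint, and every member contains a terminal one of at least its own level. A terminal bump $(j,J)$ lies in at most one member of each level $i\le j$. These members contribute at most $\sum_{i\le j}2^i/|J|\le2\int_J|g''|$ to the sum. Therefore $\sum2^j/|J|\le2\|w^{(s)}\|_1$. ∎

### Packing along orbits

**Lemma 5.** *Let $f\ge0$ be $G$-invariant and put $V(x)=\int f(y)|x-y|^{\alpha-d}dy$. For all $x$ and all $\rho>0$,*
$$\int_{\mathbb R^d}f\gtrsim(1+|x|/\rho)^k\int_{B(x,\rho)}f, \tag{7}$$
$$V(x)\gtrsim\rho^\alpha\langle f\rangle_{x,\rho}, \tag{8}$$
$$V(x)\gtrsim\rho^\alpha\log(2+|x|/\rho)\,\langle f\rangle_{x,\rho}\qquad\text{if }\alpha=n. \tag{9}$$

*Proof.* Estimate (8) is immediate, and so is (7) if $k=0$. Let $k\ge1$. We claim that
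$$\int_{B(x,2\ell)}f\gtrsim(\ell/\rho)^k\int_{B(x,\rho)}f\qquad(0<\rho\le\ell\le|x|). \tag{10}$$
By scaling we may take $|x|=1$.

For each unit vector $x_0$, choose $X_1,\dots,X_k$ in the Lie algebra of $G$ such that the vectors $X_ix_0$ are independent. For $x$ near $x_0$, the maps $\Psi_x(\tau)=\exp(\sum\tau_iX_i)x$ are uniformly bi-Lipschitz on a fixed ball about $0\in\mathbb R^k$. By compactness of the sphere there is $C\geq1$ such that every unit vector $x$ has a $C$-bi-Lipschitz map $\Psi_x:\{|\tau|\le1/C\}\to Gx$ with $\Psi_x(0)=x$.

A maximal $2C\rho$-separated subset of $\{|\tau|\le\ell/C\}$ has $\gtrsim(\ell/\rho)^k$ points. The balls of radius $\rho$ about their images are disjoint and lie in $B(x,2\ell)$. Each carries the same $f$-mass as $B(x,\rho)$. This proves (10), and (7) follows.

For (9), we have $k=d-\alpha$. Insert (10) into
$$V(x)=(d-\alpha)\int_0^\infty\ell^{\alpha-d-1}\int_{B(x,\ell)}f\;d\ell$$
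on the range $2\rho\le\ell\le2|x|$, and combine the result with (8). ∎

## 3. Dominant levels

Fix $u\in\mathcal E_G$. Put $v=|u|$, let $h$ be as in Lemma 4, and let $V$ be the potential of $f=v^q$. Then $\int v^qV=Q(u)$ and
$$v(x)\le\rho^sh(x)+K\langle v\rangle_{x,\rho}\qquad\text{for all }\rho>0.$$
By (4), the averages tend to zero as $\rho\to\infty$. So $h>0$ wherever $v>0$.

At almost every such point, choose $\rho$ with $\rho^sh=v/2$. Jensen's inequality and (8) give $V\gtrsim v^q(v/h)^{\alpha/s}$. With $\eta=sp/(\alpha+sp)$, this reads $v^{\gamma_0}\lesssim(h^p)^{1-\eta}(v^qV)^\eta$. Hence
$$\int v^{\gamma_0}\lesssim S(u)^{1-\eta}Q(u)^\eta<\infty. \tag{11}$$

For $j\in\mathbb Z$ define
$$E_j=\{2^j<v\le2^{j+1}\},\qquad m_j=|E_j|,\qquad \omega_j=2^jm_j^{1/\gamma},$$
$$a_j=\int_{E_j}h^p,\qquad b_j=\int_{E_j}v^qV.$$
Then $\sum a_j\lesssim S(u)$ and $\sum b_j=Q(u)$. Since $2^j|\{v>2^j\}|^{1/\gamma}\le\sum_{i\ge j}2^{j-i}\omega_i$, we have
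$$\|u\|_{\gamma,r}\lesssim\|\omega\|_{\ell^r(\mathbb Z)}\qquad(0<r\le\infty).$$

Fix $\varepsilon>0$ such that $\gamma_-=\min(\gamma,\gamma_0)-\varepsilon>1$, and put $\gamma_+=\max(\gamma,\gamma_0)+\varepsilon$. Call $j$ **dominant** if $m_j>0$ and
$$m_i\le2^{-\gamma_-(i-j)}m_j\quad(i>j),\qquad\qquad m_i\le2^{\gamma_+(j-i)}m_j\quad(i<j).$$
Let $\mathcal J$ be the set of dominant indices.

**Lemma 6.** *For $\nu\ge0$ and $0<r\le\infty$,*
$$\|(1+|j|)^\nu\omega_j\|_{\ell^r(\mathbb Z)}\lesssim\|(1+|j|)^\nu\omega_j\|_{\ell^r(\mathcal J)}.$$

*Proof.* If $m_i>0$ and $i$ is not dominant, there is $i'\ne i$ such that
$$2^{ti'}m_{i'}>2^{\varepsilon|i-i'|}\,2^{ti}m_i\qquad\text{for both }t=\gamma\text{ and }t=\gamma_0.$$
Repeat this step. The process stops, because $2^{\gamma_0i}m_i$ is bounded by (11). We reach $j\in\mathcal J$ with $\omega_i\le2^{-\varepsilon|i-j|/\gamma}\omega_j$. Now use $1+|i|\le(1+|j|)(1+|i-j|)$ and sum over $i$. ∎

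For $j\in\mathcal J$, define $\rho_j$ by $\rho_j^{sp}a_j=2^{-p-1}2^{jp}m_j$, and put
$$N_j=m_j\rho_j^{-d},\qquad A_j=2^{jp}\rho_j^{d-sp}N_j,\qquad B_j=2^{2jq}\rho_j^{d+\alpha}N_j^\kappa.$$
Then $A_j=2^{p+1}a_j$, and (1) gives
$$\omega_j=A_j^{\beta_1}B_j^{\beta_2}N_j^{(1-\Theta)/\gamma}. \tag{12}$$

The next proposition is the main estimate.

**Proposition 7.** *Let $j\in\mathcal J$.*

1. *We have $N_j\gtrsim1$ and $B_j\lesssim b_j$.*
2. *If $\alpha=n$, then $B_j\log(2+N_j)\lesssim b_j$.*
3. *If $k\ge1$, then at least half of $E_j$, in measure, lies in $B(0,CR_j)$, where $R_j=\rho_jN_j^{1/k}$.*

*Proof.* Write $\lambda=2^j$, and drop the index from $\rho_j,N_j,m_j,R_j$. By Chebyshev's inequality, the set
$$F=\{x\in E_j:\rho^sh(x)\le\lambda/2\}$$
has measure at least $m/2$. For $x\in F$ we have $\langle v\rangle_{x,\rho}\ge\lambda/(2K)$.

The invariant function $g=v\,\mathbf 1_{\{v>\lambda/(4K)\}}$ therefore satisfies $\int_{B(x,\rho)}g\gtrsim\lambda\rho^d$ for $x\in F$. On the other hand, dominance and $\gamma_->1$ give
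$$\int g\le\sum_{i\ge j-C}2^{i+1}m_i\lesssim\lambda m.$$
Applying (7) to $g$, we obtain
$$(1+|x|/\rho)^k\lesssim N\qquad(x\in F).$$
This proves $N\gtrsim1$. For $k\geq1$ it gives $F\subset B(0,CR)$, which is assertion 3.

By Jensen's inequality and (8), $V\gtrsim\lambda^q\rho^\alpha$ on $F$. Thus $b_j\gtrsim\lambda^{2q}\rho^{d+\alpha}N$, and the right side is $B_j$ when $\alpha\le n$.

If $\alpha>n$, the inclusion $F\subset B(0,CR)$ gives
$$b_j\gtrsim R^{\alpha-d}(\lambda^qm)^2=\lambda^{2q}\rho^{d+\alpha}N^{2-(d-\alpha)/k}=B_j.$$

Finally, on at least half of $F$ we have $|x|\gtrsim m^{1/d}=\rho N^{1/d}$. If $\alpha=n$, then (9) gives $V\gtrsim\lambda^q\rho^\alpha\log(2+N)$ there. This proves assertion 2. ∎

## 4. Sufficiency in Theorem 1

Assume $\Theta\ge1$. By Lemma 6 it suffices to estimate $\omega_j$ for $j\in\mathcal J$.

**Case (iii).** Identity (12) and Proposition 7 give $\omega_j\lesssim a_j^{\beta_1}b_j^{\beta_2}$. Hölder's inequality yields (2) for $1/r=\beta_1+\beta_2$, hence for all larger $r$.

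In the remaining cases $\mathcal D\ne0$, so we may assume $u\in\mathcal B$. Then (12) and Proposition 7 imply
$$\omega_j^{1/\beta_1}\lesssim A_j\lesssim1,\qquad \omega_j^{1/\beta_2}\lesssim B_j\lesssim1.$$
Take logarithms in the identity
$$2^{j\mathcal D}=A_j^{d+\alpha}B_j^{-(d-sp)}N_j^{\kappa(d-sp)-(d+\alpha)}.$$
We get $1+|j|\lesssim\log_+(1/\omega_j)+\log(2+N_j)$. So there is $c>0$ such that every $j\in\mathcal J$ satisfies
$$\omega_j\le2^{-c|j|}\qquad\text{or}\qquad\log(2+N_j)\ge c(1+|j|). \tag{13}$$

**Case (i).** Here $\omega_j\lesssim N_j^{-(\Theta-1)/\gamma}$. Both alternatives in (13) give $\omega_j\lesssim2^{-c'|j|}$. This proves (2) for every $r$. By Lemma 6, the bound (3) also holds in this case.

**Case (ii) with $\alpha=n$.** By (12), (13) and assertion 2 of Proposition 7,
$$\omega_j\lesssim2^{-c|j|}+a_j^{\beta_1}b_j^{\beta_2}(1+|j|)^{-\beta_2}.$$
The sequence $(1+|j|)^{-\beta_2}$ belongs to $\ell^t$ whenever $1/t<\beta_2$. Hölder's inequality proves (2) for $1/r<\beta_1+2\beta_2$. Since $\gamma(\beta_1+\beta_2)=1$, we also have
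$$\sum_{j\in\mathcal J}(1+|j|)^{\gamma\beta_2}\omega_j^\gamma\lesssim1+\sum_j a_j^{\gamma\beta_1}b_j^{\gamma\beta_2}\lesssim1.$$
With Lemma 6, this proves (3).

**Case (ii) with $\alpha>n$.** Now $q(n-sp)=np$, and $\gamma=q$ by (6). Since $m_j=\rho_j^nR_j^k$,
$$a_j\simeq2^{jp}\rho_j^{n-sp}R_j^k=\omega_j^pR_j^{ksp/n}.$$
Suppose that $L$ dominant indices satisfy $\omega_j\ge\tau$. Let $R$ be a median of their radii $R_j$. At least $L/2$ of them have $R_j\ge R$, so
$$S(u)\gtrsim L\tau^pR^{ksp/n}.$$
At least $L/2$ of them have $R_j\le R$. Assertion 3 of Proposition 7 then gives $\int_{B(0,CR)}v^q\gtrsim L\tau^q$. By (4),
$$Q(u)\gtrsim L^2\tau^{2q}R^{\alpha-d}.$$
Raise these bounds to the powers $\beta_1$ and $\beta_2$ and multiply. The powers of $R$ cancel by (6), leaving $\tau\lesssim L^{-(\beta_1+2\beta_2)}$.

Thus the $L$-th largest term of $(\omega_j)_{j\in\mathcal J}$ is $O(L^{-(\beta_1+2\beta_2)})$. The sequence is therefore bounded in $\ell^r$ whenever $1/r<\beta_1+2\beta_2$. ∎

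## 5. Necessity in Theorem 1

A *test function* will mean a nonnegative $G$-invariant function in $C_c^\infty(\mathbb R^d\setminus\{0\})$. For test functions with disjoint supports,
$$S\Big(\sum_i u_i\Big)\le2^{p-1}\sum_i S(u_i),\qquad Q\Big(\sum_i u_i\Big)=\sum_{i,l}Q(u_i,u_l). \tag{14}$$
For fractional $s$, the first bound holds because at most two of the differences $\nabla^mu_i(x)-\nabla^mu_i(y)$ are nonzero for any pair $(x,y)$.

**Lemma 8.** *Let $r<\infty$, and let $u_l$ be test functions with $S(u_l)+Q(u_l)\lesssim1$. Assume that:*

* *the supports of $u_l$ eventually avoid each compact subset of $\mathbb R^d\setminus\{0\}$;*
* *there are compact intervals $I_l\subset(0,\infty)$, eventually avoiding each compact subset of $(0,\infty)$, such that*
$$\int_{I_l}\lambda^r|\{u_l>\lambda\}|^{r/\gamma}\frac{d\lambda}\lambda\gtrsim1. \tag{15}$$

*If (2) holds for all test functions, then $1/r\le\beta_1+\beta_2$.*

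*Proof.* For fixed $i$, the potential of $u_i^q$ is at most $C_i(1+|x|)^{\alpha-d}$. By (4) and a dyadic decomposition, the regions $|x|<1/R$ and $|x|>R$ contribute at most $C_i'R^{-(d-\alpha)/2}$ to $Q(u_i,u_l)$. Hence $Q(u_i,u_l)\to0$ as $l\to\infty$.

Pass to a subsequence with disjoint supports, disjoint intervals $I_l$, and $Q(u_i,u_l)\le2^{-l}$ for $i<l$. By (14), the sum $U$ of its first $L$ terms satisfies $S(U)+Q(U)\lesssim L$. Also $\|U\|_{\gamma,r}^r\gtrsim L$. Let $L\to\infty$ in (2). ∎

### Tubes around a smallest orbit

Let $M\subset\mathbb S^{d-1}$ be an orbit of dimension $k$. It is a compact submanifold, and a finite set if $k=0$. Write $T(a,t)=\{x:\operatorname{dist}(x,aM)<t\}$. Covering $M$ by finitely many graphs gives, for $1\le a\le2$ and $0<t\le1/10$,
$$|T(a,t)|\simeq t^n,\qquad |T(a,3t)\cap B(x,\ell)|\lesssim\min\{\ell^d,\ t^n\ell^k,\ t^n\}.$$
Integrating the second estimate against $\ell^{\alpha-d-1}d\ell$, we obtain
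$$\int_{T(a,3t)}|x-y|^{\alpha-d}dy\lesssim t^n\,\Phi\big(\max\{t,\operatorname{dist}(x,T(a,3t))\}\big),$$
where
$$\Phi(\tau)=\begin{cases}\tau^{\alpha-n},&\alpha<n,\\ \log(2+1/\tau),&\alpha=n,\\ 1,&\alpha>n.\end{cases}$$

Let $w_{a,t}$ be the convolution of $\mathbf 1_{T(a,2t)}$ with a standard radial mollifier of radius $t$. This is a test function with
$$\mathbf 1_{T(a,t)}\le w_{a,t}\le\mathbf 1_{T(a,3t)},\qquad |\nabla^iw_{a,t}|\lesssim t^{-i}.$$
Hence $S(w_{a,t})\lesssim t^{n-sp}$. For fractional $s$, this follows by integrating the bound
$$\|\nabla^mw_{a,t}(\cdot+y)-\nabla^mw_{a,t}\|_p^p\lesssim t^{n-mp}\min(1,|y|/t)^p$$
against $|y|^{-d-\sigma p}dy$.

Now consider
$$z=\sum_{i=1}^L\lambda_i\,w_{1+i/L,\,t_i},\qquad \lambda_i>0,\quad t_i\le\frac1{10L}.$$
Its support lies in $\{1/2\le|x|\le3\}$. The supports of the $i$-th and $l$-th terms are at distance at least $0.4|i-l|/L$. On the $i$-th tube, $z=\lambda_i$ on a set of measure $\gtrsim t_i^n$. With $\nu_i=\lambda_i^qt_i^n$, we get
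$$S(z)\lesssim\sum_i\lambda_i^pt_i^{n-sp},\qquad Q(z)\lesssim\sum_i\nu_i^2\Phi(t_i)+\sum_{i\ne l}\nu_i\nu_l\,\Phi\Big(\frac{|i-l|}L\Big). \tag{16}$$

### Step 1: necessity of $\Theta\ge1$

Take all $\lambda_i=1$ and all $t_i=t$, as follows.

* If $\alpha\ge n$, take $L=1$ and let $t\to0$.
* If $\alpha<n$, fix $\theta>1+1/(n-\alpha)$, take $t=L^{-\theta}$, and let $L\to\infty$. The second sum for $Q(z)$ in (16) is then at most $t^{2n}L^{2+n-\alpha}\le Lt^{n+\alpha}$.

In both cases $N=Lt^{-k}\to\infty$. Put $S_0=Nt^{d-sp}$ and $Q_0=N^\kappa t^{d+\alpha}$. Let $\tilde z=\mu z(\cdot/R)$ be the normalization by $(S_0,Q_0)$. Since $|\{z=1\}|\gtrsim Nt^d$, (16) gives
$$S(\tilde z)\lesssim1,\qquad Q(\tilde z)\lesssim\begin{cases}1,&\alpha\ne n,\\ \log N,&\alpha=n,\end{cases}\qquad \mu\,|\{\tilde z=\mu\}|^{1/\gamma}\gtrsim N^{(1-\Theta)/\gamma}. \tag{17}$$
So (2) fails for every $r$ when $\Theta<1$ and $\mathcal D\neq0$. If $\mathcal D=0$, the same estimates applied to $z$ itself show that the quotient $\|z\|_{\gamma,r}/(S(z)^{\beta_1}Q(z)^{\beta_2})$ is $\gtrsim N^{(1-\Theta)/\gamma}(\log N)^{-\beta_2}$, with the same conclusion.

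For later use, let $\mathcal D\ne0$. By (5),
$$\mu^{\mathcal D}=N^{\kappa(d-sp)-(d+\alpha)},\qquad R^{\mathcal D}=\begin{cases}t^{2(q(n-sp)-np)},&\alpha\ge n,\\ L^{(2q-p)(1+k\theta)+\theta\mathcal D},&\alpha<n.\end{cases} \tag{18}$$
The exponent of $N$ is negative, since $\kappa\le1+\alpha/d$. Hence $|\log\mu|\simeq\log N$. The exponent of $L$ is an affine function of $\theta$ that is not identically zero. We choose $\theta$ so that it is nonzero.

### Step 2: case (iii)

We may assume $r<\infty$.

If $\mathcal D=0$, then (1) gives $(d-sp)/p=(d+\alpha)/(2q)=d/\gamma$. For a fixed nonzero test function $u$, the dilates
$$u_l(x)=2^lu(2^{l\gamma/d}x)$$
have constant $S$ and $Q$. They satisfy the hypotheses of Lemma 8.

Otherwise $\mathcal D\ne0$, $\Theta=1$, and the parameters are not resonant. By (18), each of $\mu$ and $R$ tends to $0$ or to $\infty$. By (17), the functions $\tilde z$ satisfy the hypotheses of Lemma 8, with intervals $[\mu/2,\mu]$.

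In both situations, (2) forces $1/r\le\beta_1+\beta_2$.

### Step 3: case (ii)

It suffices to disprove (2) for $1/r=\beta_1+2\beta_2$. We first construct test functions $U_L$ and a fixed number $b>0$, with $b\ge2$ or $b\le1/2$, such that
$$S(U_L)\lesssim L,\qquad Q(U_L)\lesssim L^2,\qquad b^i\,|\{U_L=b^i\}|^{1/\gamma}\gtrsim1\quad(L<i\le2L). \tag{19}$$

*First construction: $q(n-sp)=np$.* Here $\gamma=q$ by (6). For large $L$, let $U_L=z$ with $\lambda_i=2^{L+i}$ and $t_i=\lambda_i^{-q/n}$. Then $\nu_i=1$ and $\lambda_i^pt_i^{n-sp}=1$. Since $\alpha\ge n$, (16) gives
$$Q(U_L)\lesssim\sum_{i=1}^L(L+i)+\sum_{i\ne l}\log\Big(2+\frac L{|i-l|}\Big)\lesssim L^2.$$
So (19) holds with $b=2$.

*Second construction: $\alpha=n$ and $q(n-sp)\ne np$.* Let $\tilde z_i$ be the function of Step 1 with $t=t_0^i$. By (18), its height and radius have the form $\mu=b^i$ and $R=R_*^i$. Choose $t_0$ so small that $b,R_*\notin[1/100,100]$, and put
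$$U_L=\sum_{L<i\le2L}\tilde z_i.$$
The supports are disjoint, and $Q(\tilde z_i)\lesssim i$ by (17). Since $\mu^{2q}R^{d+\alpha}t^{2n}=1$, we have $\int\tilde z_i^q\lesssim R_*^{i(d-\alpha)/2}$. For $i\ne l$ the supports are at distance $\gtrsim\max(R_*^i,R_*^l)$, so $Q(\tilde z_i,\tilde z_l)\lesssim1$. Now (14) and (17) give (19).

*Conclusion.* Normalize $U_L$ by $(L,L^2)$. The resulting functions have bounded $S$ and $Q$. Heights and radii are multiplied by fixed powers of $L$. The normalized heights coming from (19) therefore tend uniformly to $0$ or to $\infty$.

The supports eventually avoid each compact subset of $\mathbb R^d\setminus\{0\}$. In the first construction, this holds because the dilation factor is $L^{2(q-p)/\mathcal D}$ and $q>p$. In the second, it holds because the original radii are exponentially large or exponentially small.

Before normalization, each of the $L$ disjoint intervals $(b^i/2,b^i)$ contributes $\gtrsim1$ to the integral in (15). Normalization multiplies that integral by $L^{-r(\beta_1+2\beta_2)}=1/L$. So (15) holds on the closed convex hull of the normalized intervals.

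If (2) held, Lemma 8 would give $\beta_1+2\beta_2\le\beta_1+\beta_2$, which is false. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** If (a) holds, then $\Theta\ge1$, and $r=\gamma$ satisfies every row of the table. Suppose (a) fails. Then $\Theta\ge1$ forces $\alpha>n$, and the condition in row (iii) fails for $r=\gamma$. Rows (i) and (ii) are exactly the alternatives in (b). In row (ii), the value $r=\gamma$ is admissible because (6) gives
$$\gamma(\beta_1+2\beta_2)>p\beta_1+2q\beta_2=1.\qquad∎$$

## 6. Proof of Theorem 3

**Compactness.** Assume the stated conditions. Section 4 shows that (3) holds. Consequently $\{|u|^\gamma:u\in\mathcal B\}$ is bounded in $L^1$ and uniformly integrable, and
$$\lim_{T\to\infty}\ \sup_{u\in\mathcal B}\int_{\{|u|\notin[1/T,T]\}}|u|^\gamma=0. \tag{20}$$

We next prove tightness. Fix $T$ and $\rho$. By (7) applied to $|u|^\gamma$,
$$\langle|u|\rangle_{x,\rho}\lesssim\rho^{-d/\gamma}(1+|x|/\rho)^{-k/\gamma}\qquad(u\in\mathcal B).$$
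Since $k\ge1$, there is $R$, independent of $u$, such that $K\langle|u|\rangle_{x,\rho}\le1/(2T)$ for $|x|>R$. Lemma 4 now gives
$$\int_{\{|x|>R,\ 1/T\le|u|\le T\}}|u|^\gamma\le T^\gamma\,\big|\{\rho^sh\ge1/(2T)\}\big|\lesssim T^{\gamma+p}\rho^{sp}.$$
Choose first $T$ large and then $\rho$ small. Together with (20), this shows that $\int_{|x|>R}|u|^\gamma\to0$ as $R\to\infty$, uniformly on $\mathcal B$.

By (4), Poincaré's inequality and Rellich's theorem, every sequence in $\mathcal B$ has a subsequence converging in $L^1_{\rm loc}$ and almost everywhere. The limit lies in $\mathcal B$ by lower semicontinuity of $S$ and $Q$. Vitali's theorem gives convergence in $L^\gamma$.

By normalization, the best constant equals $\sup_{\mathcal B}\|u\|_{L^\gamma}$. This supremum is attained, and any maximizer is an optimizer.

**Failure of compactness.** The remaining cases are as follows.

* If $k=0$, take a finite orbit $M\subset\mathbb S^{d-1}$ and a nonzero radial $\varphi\in C_c^\infty$. The functions $\sum_{y\in M}\varphi(\cdot-ly)$ have bounded $S$ and $Q$ and escape to infinity as $l\to\infty$.
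* If $\mathcal D=0$, the dilates of Step 2 have constant $S$, $Q$ and $L^\gamma$ norm, and tend to zero pointwise.
* If $\mathcal D\ne0$ and $\Theta<1$, then $\mathcal B$ is not bounded in $L^\gamma$, by Theorem 1.
* If $\mathcal D\ne0$, $\Theta=1$ and $\alpha\ne n$, the functions in (17) have bounded $S$ and $Q$. They satisfy $\int_{\{\tilde z=\mu\}}\tilde z^\gamma\gtrsim1$, with $\mu\to0$ or $\mu\to\infty$. A subsequence converging in $L^\gamma$ would have a further subsequence dominated in $L^\gamma$. Along it these integrals would tend to zero, a contradiction.

**Sharpness of (3).** Let $\mathcal D\ne0$, $\alpha=n$ and $\Theta=1$. Then (1) gives $\alpha\beta_2=sp\beta_1$. Hence $\gamma=\gamma_0$ and $\gamma\beta_2=sp/(\alpha+sp)$.

Normalize the function $z$ of Step 1 by $(S_0,Q_0\log N)$. A fixed positive multiple of the result $\tilde z$ belongs to $\mathcal B$. Its height $\mu$ satisfies
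$$|\log\mu|\simeq\log N,\qquad \mu^\gamma|\{\tilde z=\mu\}|\gtrsim(\log N)^{-\gamma\beta_2}.$$
Letting $N\to\infty$ shows that (3) fails with any larger exponent. ∎
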